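# The Sure-Thing Principle and Shannon Costs of Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a rationally inattentive agent who ranks menus of acts on an atomless state space. Her cost of information is continuous and strictly increasing in informativeness. We show that a posterior-separable cost satisfies Savage's Sure-Thing Principle if and only if it is Shannon mutual information, with a price of attention that may depend on the state. Equivalently, this cost is characterized by the Sure-Thing Principle together with the two axioms of de Oliveira and Mensch (2025). No symmetry, invariance or differentiability is assumed. A version of Savage's comparative probability axiom makes the price constant, which gives the model of Sims (2003). It follows that dynamically consistent updating forces the entropy form, and that uniform posterior separability can be derived from behavior.

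## 1 Introduction

The predictions of a rational inattention model depend on its cost of information. Since Sims (2003), the usual choice has been Shannon's mutual information. Much recent work replaces it with some other *posterior-separable* cost,
$$c(\pi)=\int\psi(p)\,\pi(dp),$$
where $\pi$ is the distribution of posteriors and $\psi$ is convex. De Oliveira and Mensch (2025) identify the preferences over menus that lie behind this class. Their axioms, *Independence of Irrelevant Alternatives* and *Ignorance Equivalence*, restrict $\psi$ only by a smoothness condition. What behavior determines $\psi$ itself?

The main behavioral answers single out entropy by assuming that states matter only through their probabilities and payoffs (de Oliveira, 2014; Caplin, Dean and Leahy, 2022). This is the very assumption that many alternatives to entropy were designed to drop. It is therefore natural to expect that, without it, a wide range of costs is compatible with the standard requirements of rational choice.

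We show that this expectation fails for Savage's Sure-Thing Principle. Suppose the agent will choose from one menu if an event $A$ occurs, and from another if it does not. The principle says that her ranking of menus for $A$ does not depend on the menu she faces otherwise. An analyst relies on this whenever a decision is studied without describing the contingencies in which it does not arise.

Our main theorem covers posterior-separable costs that are finite, continuous and strictly monotone. It shows that the principle holds exactly when the cost is
$$I_\kappa(\sigma)=E\Big[\kappa\sum_y\sigma_y\log\frac{\sigma_y}{\bar\sigma_y}\Big],\qquad \bar\sigma_y=\frac{E[\kappa\sigma_y]}{E[\kappa]}.$$
Here $\sigma_y(\omega)$ is the probability of signal $y$ in state $\omega$, and $\kappa(\omega)>0$ is a uniquely identified price of attention. Some states may thus be more expensive to attend to than others, but no other departure from Shannon is possible.

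The idea is as follows. An agent whose decision matters only on $A$ must still choose how her signals are distributed outside $A$, and she picks the cheapest distribution. We call it the *default*. If defaults depend nonlinearly on what is learned, two decisions on disjoint events can share the resulting distortions, and each affects the value of the other. The Sure-Thing Principle therefore makes defaults averages with respect to a single measure. It then makes the cost additive across events, and these two properties force the logarithm.

## 2 Model

Let $(\Omega,\Sigma,P)$ be an atomless probability space. We identify functions and events that agree almost surely. An event $A$ is *proper* if $0<P(A)<1$. An *act* is a bounded measurable function $f:\Omega\to\mathbb R$, with payoffs in utility units. A *menu* is a nonempty finite set of acts. We identify an act with the menu containing only that act, and a number with the constant function.

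### 2.1 Rationally inattentive preferences

An *experiment* is a finite family $\sigma=(\sigma_y)_{y\in Y}$ of nonnegative measurable functions, called *signals*, with $\sum_y\sigma_y=1$. The set $\mathcal S(Y)$ of experiments indexed by $Y$ is convex and weakly compact in $L^1$. Unless we say otherwise, it carries the $L^1$ norm.

A nonzero signal $x$ has probability $E[x]$ and induces the posterior with density $x/E[x]$. Two signals induce the same posterior when they are proportional; the zero signal counts as proportional to every signal. To *merge* signals is to replace them by their sum. An experiment is *uninformative* if all its signals are constant.

**Definition 1.** A real-valued cost function $C$ on experiments is *regular* if:

1. it depends only on the distribution of posteriors, and is zero for uninformative experiments;
2. merging two signals that are not proportional strictly lowers it;
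3. it is convex and continuous on each $\mathcal S(Y)$.

These are the canonical properties of de Oliveira, Denti, Mihm and Ozbek (2017), strengthened to make the cost finite, continuous and strictly monotone. In particular, only uninformative experiments are free.

Throughout, $\succsim$ is a preference over menus represented by
$$V(F)=\max_{\sigma\in\mathcal S(F)}\ \sum_{f\in F}E[f\sigma_f]-C(\sigma)\tag{1}$$
for a regular $C$. Listing an act several times does not change this value, and $V(F+h)=V(F)+E[h]$ for every act $h$. Since $C$ is convex and weakly lower semicontinuous, the Fenchel–Moreau theorem gives
$$C(\sigma)=\sup_{(f_y)}\ \sum_yE[f_y\sigma_y]-V(\{f_y\}_{y\in Y}).\tag{2}$$
So the preference identifies the cost.

### 2.2 Posterior-separable cost

**Definition 2.** The cost is *posterior separable* if there is a real-valued function $\psi$ on bounded densities, bounded below and lower semicontinuous in $L^1$, such that
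$$C(\sigma)=\sum_y\Psi(\sigma_y),\qquad\text{where }\Psi(x)=E[x]\,\psi\big(x/E[x]\big)\text{ and }\Psi(0)=0.$$

The function $\Psi$ is defined on all bounded $x\ge0$. It is positively homogeneous and vanishes on constants. By regularity, $\Psi(x+x')<\Psi(x)+\Psi(x')$ unless $x$ and $x'$ are proportional. It is also $L^1$-continuous on uniformly bounded sets, because $\Psi(x)$ and $\Psi(1-x)$ are lower semicontinuous in $x$ and have a continuous sum. We do not assume that it is differentiable anywhere.

### 2.3 Entropy costs

For a strictly positive integrable $\kappa$, we call the function $I_\kappa$ of the introduction an *entropy cost*. It is regular, by the log-sum inequality and dominated convergence. It equals $E[\kappa]$ times the mutual information computed under the reference prior $\kappa\,dP/E[\kappa]$. Equivalently,
$$I_\kappa(\sigma)=\min_{\alpha\in\Delta(Y)}E\Big[\kappa\sum_y\sigma_y\log\frac{\sigma_y}{\alpha_y}\Big].\tag{3}$$
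Sims's model is the case of constant $\kappa$.

## 3 Main Theorem

### 3.1 Axioms

The first two axioms are those of de Oliveira (2014) and de Oliveira and Mensch (2025).

**Independence of Irrelevant Alternatives (IIA).** Whenever $F$, $G$ and $F\cap G$ are all indifferent, $F\cup G$ is indifferent to them.

**Ignorance Equivalence (IE).** Each menu $F$ admits an act $g$ such that $g$, $F$ and $F\cup\{g\}$ are all indifferent.

For an event $A$, let
$$F_AG=\{f1_A+g1_{A^c}:f\in F,\ g\in G\}.$$
An agent facing $F_AG$ submits a contingent plan: an act from $F$ in case $A$ occurs, and an act from $G$ in case it does not.

**Sure-Thing Principle (STP).** For every event $A$ and all menus $F,G,H,H'$, if $F_AH\succsim G_AH$ then $F_AH'\succsim G_AH'$.

On singleton menus this is postulate P2 of Savage (1954). In our model it is equivalent to
$$V(F_AG)=V(F_A0)+V(0_AG).\tag{4}$$
Clearly (4) implies STP. Conversely, for non-null $A$, choose the constant $t$ with $F_A0\sim t_A0$. Then STP gives $F_AG\sim t_AG$, and the latter menu has value $tP(A)+V(0_AG)$.

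The last axiom, in the spirit of Savage's P4, is needed only to make the price constant. It says that equally good bets remain equally good when a safe option is added.

**Comparative Probability (CP).** For events $A,B$ and numbers $s>0$ and $t$, if $s1_A\sim s1_B$ then $\{s1_A,t\}\sim\{s1_B,t\}$.

### 3.2 Main theorem

**Theorem 1.** *Let $\succsim$ be represented by (1) with a regular cost $C$. The following are equivalent:*

1. *$\succsim$ satisfies IIA, IE and STP;*
2. *$C$ is posterior separable and $\succsim$ satisfies STP;*
3. *$C=I_\kappa$ for a strictly positive integrable $\kappa$.*

*The function $\kappa$ is unique, and*
$$V(F)=\max_{\alpha\in\Delta(F)}E\Big[\kappa\log\sum_{f\in F}\alpha_fe^{f/\kappa}\Big].\tag{5}$$

**Corollary 1.** *Such a preference satisfies IIA, IE, STP and CP if and only if $C$ is a positive multiple of Shannon mutual information.*

### 3.3 Example

Consider the quadratic cost $\psi(p)=E[p^2]-1$. Divide $\Omega$ into equally likely events $A_1,A_2,B_1,B_2$, and let $A=A_1\cup A_2$ and $B=B_1\cup B_2$.

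The cost $\Psi(1_{A_i}+a1_B)$ is uniquely minimized at $a=(\sqrt6-1)/2\approx0.72$. Call the minimum $k$. Under Shannon's cost the minimizer would be $1/2$.

Let $\varepsilon=1/\sqrt6$, and consider the task of learning, with probability $\varepsilon$, which half of $A$ holds when $A$ occurs. On $A$ this requires the signals $\varepsilon1_{A_1}$, $\varepsilon1_{A_2}$ and $1-\varepsilon$. Their cheapest values on $B$ are $\varepsilon a$, $\varepsilon a$ and $1-\varepsilon$, which add up to more than one. The task therefore costs strictly more than $2\varepsilon k$. So does the corresponding task on $B$.

However, the four signals
$$\varepsilon(1_{A_i}+a1_B),\qquad\varepsilon(1_{B_i}+a1_A),\qquad i=1,2,$$
form an experiment that performs both tasks at a total cost of exactly $4\varepsilon k$. The tasks are cheaper together than apart. By Lemma 1 below, this violates STP.

## 4 Proof

Section 4.1 shows that statement 1 implies statement 2, and Section 4.2 that statement 3 implies statement 1. The main work is to show that 2 implies 3. Section 4.3 translates STP into properties of the cost. Section 4.4 shows that defaults on small events are averages with respect to one measure. Section 4.5 shows that $\Psi$ is additive across suitable events, and Section 4.6 derives the entropy formula. Section 4.7 proves uniqueness and Corollary 1.

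We use Lyapunov's convexity theorem in the following form. Given finitely many finite atomless signed measures, any event can be divided into $n$ parts, each receiving a share $1/n$ of every measure.

### 4.1 IIA and IE imply posterior separability

This is the argument of de Oliveira and Mensch (2025, Section 4.1), which does not need a finite state space. Let $\mathcal H=\{h:V(\{0,h\})=0\}$ and $\Psi(x)=\sup_{h\in\mathcal H}E[hx]$. By IIA and induction, $V(F\cup\{0\})=0$ for every finite $F\subseteq\mathcal H$. Hence (2) gives $C(\sigma)\ge\sum_y\Psi(\sigma_y)$.

Conversely, let $g$ be the act that IE provides for $F=\{f_y\}$. Each $f_y-g$ lies in $\mathcal H$, so
$$\sum_yE[f_y\sigma_y]-V(F)=\sum_yE[(f_y-g)\sigma_y]\le\sum_y\Psi(\sigma_y).$$
By (2), $C(\sigma)=\sum_y\Psi(\sigma_y)$. The function $\Psi$ is finite, nonnegative, positively homogeneous and lower semicontinuous, as required.

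### 4.2 Entropy costs satisfy the axioms

Substitute (3) into (1) and maximize over $\sigma$ state by state. This gives (5), that is, $V(F)=\max_\alpha E[g_\alpha]$, where $g_\alpha=\kappa\log\sum_f\alpha_fe^{f/\kappa}$ is a bounded act. A distribution $\alpha$ is optimal if and only if
$$E\big[\kappa\,e^{(f-g_\alpha)/\kappa}\big]\le E[\kappa]\qquad\text{for all }f\in F.\tag{6}$$
Necessity follows by differentiating toward $f$, using concavity and monotone convergence. Sufficiency follows from $\log t\le t-1$.

If $\alpha$ is optimal, then $f=g_\alpha$ also satisfies the inequality in (6). Adding it to the menu leaves the value at $E[g_\alpha]$, which proves IE.

If $F\sim F\cap G\sim G$, an optimal $\alpha$ for $F\cap G$ is optimal for both $F$ and $G$. It therefore satisfies (6) on $F\cup G$, which proves IIA.

Finally, index $F_AG$ by $F\times G$. On $A$, the act $g_\alpha$ depends only on the first marginal of $\alpha$. On $A^c$, it depends only on the second. This gives (4).

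### 4.3 Completions

Through Section 4.6, assume statement 2. For a non-null event $A$ and $\tau\in\mathcal S(Y)$, let
$$C_A(\tau)=\min\{C(\sigma):\sigma\in\mathcal S(Y),\ \sigma=\tau\text{ on }A\}.$$
This function is convex and weakly lower semicontinuous. It is nondecreasing in $A$, and merging signals cannot raise it.

**Lemma 1.** *Let $A,B$ be disjoint non-null events, $\tau\in\mathcal S(Y)$ and $\tau'\in\mathcal S(Z)$. Call $\sigma\in\mathcal S(Y\times Z)$ joint if $\sum_z\sigma_{yz}=\tau_y$ on $A$ and $\sum_y\sigma_{yz}=\tau'_z$ on $B$, for all $y$ and $z$. The least cost of a joint experiment is $C_A(\tau)+C_B(\tau')$. In particular,*
$$C_{A\cup B}\ge C_A+C_B.\tag{7}$$

*Proof.* Both the least cost and $C_A(\tau)+C_B(\tau')$ are convex, weakly lower semicontinuous functions of $(\tau1_A,\tau'1_B)$ on the same weakly compact convex set. At the acts $(f_y1_A)$ and $(g_z1_B)$, their conjugates are, respectively,
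$$V(\{f_y1_A+g_z1_B\})\qquad\text{and}\qquad V(\{f_y1_A\})+V(\{g_z1_B\}).$$
These agree by (4), so the functions agree.

For (7), take $\tau'=\tau$. Any experiment equal to $\tau$ on $A\cup B$ is joint when placed on the diagonal of $Y\times Y$. ∎

**Lemma 2.** *Let $A$ be proper. The minimizer defining $C_A(\tau)$ is unique and is constant outside $A$. We call it the completion of $\tau$ from $A$, and we call its value $\alpha^A(\tau)\in\Delta(Y)$ outside $A$ the default. Moreover:*

*(a) If $\tau_y=0$ on $A$, then $\alpha^A_y(\tau)=0$.*

*(b) $C_A(\tau)$ and $\alpha^A(\tau)$ are jointly $L^1$-continuous in $(1_A,\tau)$, over proper $A$.*

*(c) Suppose that merging signals of $\sigma$ yields $\tau$ on $A$, and that $C_A(\sigma)=C_A(\tau)$. Then the completion of $\sigma$ arises from that of $\tau$ by splitting signals into proportional parts.*

*(d) Suppose that $A,B,R$ partition $\Omega$ into non-null events, and that $C(\sigma)=C_A(\sigma)+C_B(\sigma)$. Then $\sigma=\alpha^A(\sigma)=\alpha^B(\sigma)$ on $R$.*

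*Proof.* By (7), any minimizer $\sigma$ has $C_{A^c}(\sigma)=0$. It thus agrees on $A^c$ with an uninformative experiment.

If one of its signals vanished on $A$ but not on $A^c$, moving it into a signal that does not vanish on $A$ would lower the cost. This proves (a). If there were two minimizers, some pair of corresponding signals would therefore be non-proportional. Their average would then cost strictly less, so the minimizer is unique.

Part (b) follows from Berge's maximum theorem applied to $\min_{\alpha\in\Delta(Y)}C(\tau1_A+\alpha1_{A^c})$.

For (c), merge the corresponding signals in the completion of $\sigma$. The result equals $\tau$ on $A$ and costs at most $C_A(\tau)$. It is therefore the completion of $\tau$. Since the cost did not fall, only proportional signals were merged.

For (d), inequality (7) gives $C_{A\cup R}(\sigma)\le C(\sigma)-C_B(\sigma)=C_A(\sigma)$. So the completion of $\sigma$ from $A\cup R$ is also its completion from $A$. Hence $\sigma=\alpha^A(\sigma)$ on $R$. The same argument applies to $B$. ∎

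**Lemma 3.** *In the setting of Lemma 1, let $\alpha=\alpha^A(\tau)$ and $\beta=\alpha^B(\tau')$. Some least-cost joint experiment has the form*
$$\sigma_{yz}=s_{yz}\tau_y1_A+t_{yz}\tau'_z1_B+\gamma_{yz}1_{(A\cup B)^c},\qquad\gamma_{yz}=s_{yz}\alpha_y=t_{yz}\beta_z,$$
*for nonnegative numbers with $\sum_zs_{yz}=\sum_yt_{yz}=1$. In particular, $\gamma$ has marginals $\alpha$ and $\beta$.*

*Proof.* Suppose first that $A\cup B$ is proper. Any least-cost joint $\sigma$ satisfies
$$C(\sigma)\ge C_A(\sigma)+C_B(\sigma)\ge C_A(\tau)+C_B(\tau')=C(\sigma).$$
By Lemma 2(d), its value outside $A\cup B$ is $\gamma=\alpha^A(\sigma)=\alpha^B(\sigma)$. Applying Lemma 2(c) to $A$ and to $B$ gives $s$ and $t$.

If $A\cup B=\Omega$, apply the first case to events $B_n\subset B$ with $0<P(B\setminus B_n)\to0$. Pass to a subsequence along which $s,t,\gamma$ converge, and use Lemma 2(b). ∎

The Sure-Thing Principle guarantees only that *some* coupling $\gamma$ of the two defaults is optimal. The agent chooses which one. Overcoming this is the main difficulty in Section 4.5.

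### 4.4 Defaults on small events are averages

Call a proper event $A$ *linear* if there is a probability measure $w_A\ll P$ on $A$ such that $\alpha^A_y(\tau)=\int\tau_y\,dw_A$ for all $\tau$ and $y$.

For linearity, it suffices that $\alpha_y^A(\tau)=a(\tau_y)$ depend only on $\tau_y$. Indeed, comparing the experiments $(x,x',1-x-x')$ and $(x+x',1-x-x')$ shows that $a$ is additive. It is also nonnegative and continuous, and depends only on $x1_A$. So it is integration against a probability measure $w_A\ll P$ on $A$.

The next lemma generalizes the example in Section 3.3.

**Lemma 4.** *For every proper event $A$, at least one of $A$ and $A^c$ is linear.*

*Proof.* See Appendix A.1. ∎

**Lemma 5.** *(a) If $D$ is linear, then $w_D$ is equivalent to $P$ on $D$. Every non-null $A\subseteq D$ is linear, with $w_A=w_D(\cdot\mid A)$.*

*(b) There are $\delta\in(0,1/3)$ and a probability measure $w$ equivalent to $P$ such that every event with $0<P(A)\le\delta$ is linear, with $w_A=w(\cdot\mid A)$.*

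*Proof.* (a) Suppose that $w_D(A)>0$. Let $\sigma$ be the completion of $\tau$ from $A$, with default $\alpha$. Since $C(\sigma)=C_A(\sigma)\le C_D(\sigma)$, it is also its own completion from $D$. Hence
$$\alpha_y=\int_A\tau_y\,dw_D+\alpha_y\,w_D(D\setminus A),$$
which is the claimed formula.

Now suppose that a non-null $A\subseteq D$ has $w_D(A)=0$. There are events $S\subseteq D\setminus A$ with $w_D(S)>0$ and $P(S)$ arbitrarily small. By the first step, $A\cup S$ is linear and $w_{A\cup S}$ is concentrated on $S$. So $(1_A,1_{A^c})$ is its own completion from $A\cup S$. Its cost is positive and does not depend on $S$. But $(1_{S^c},1_S)$ agrees with it on $A\cup S$, and has a cost that vanishes with $P(S)$. This is a contradiction.

(b) Suppose that there are nonlinear proper events $N_k$ with $P(N_k)\to0$. By Lemma 4 and part (a), $N_1\setminus N_k$ is linear for large $k$. By Lemma 2(b), $\alpha^{N_1}_y(\tau)=\lim_k\alpha_y^{N_1\setminus N_k}(\tau)$, which depends only on $\tau_y$. Then $N_1$ is linear, a contradiction. So for some $\delta\in(0,1/3)$, all events with $0<P(A)\le2\delta$ are linear.

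Partition $\Omega$ into non-null events $A_0,\dots,A_n$ of probability at most $\delta$. On $A_i$, define $w=w_{A_0\cup A_i}/w_{A_0\cup A_i}(A_0)$. Let $0<P(A)\le\delta$ and $D=A\cup A_0$. Part (a), applied to $A_0\cup(A\cap A_i)$, shows that $w_D/w_D(A_0)=w$ on $A\cap A_i$ for every $i$. So $w_A=w(\cdot\mid A)$. Finally, normalize $w$. ∎

### 4.5 Additivity

Call $B$ *small* if $0<P(B)\le\delta$. A bounded $x\ge0$ is *centered on $A$* if $\int_A(x-1)\,dw=0$. It is *centered* if this holds for $A=\Omega$. Write $x^A=x1_A+1_{A^c}$.

Suppose that $B$ is small and that $\sigma$ has signals $\gamma_yx_y$, with each $x_y$ centered on $B$. By Lemma 5, the default from $B$ is $\gamma$, so
$$C_B(\sigma)=\sum_y\gamma_y\Psi(x_y^B).\tag{8}$$

**Lemma 6.** *Let $x$ be centered. For each $k$, let $\mathcal P_k$ be a finite partition of $\Omega$ into non-null events on each of which $x$ is centered. If $\max_{B\in\mathcal P_k}P(B)\to0$, then*
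$$\Psi(x)=\lim_k\sum_{B\in\mathcal P_k}\Psi(x^B).$$

*Proof.* A *system* is a finite family $\mathcal B$ of disjoint small events whose union is proper. A function $u$ *fits* $\mathcal B$ if it is centered on each member and equals one outside their union. For such $u$, let
$$d(u)=\Psi(u)-\sum_{B\in\mathcal B}\Psi(u^B).$$

*Step 1: $d(u)\ge0$.* For small $\varepsilon>0$, put $b=(1-\varepsilon)/|\mathcal B|$ and $r_B=1-(\varepsilon/b)(u^B-1)\ge0$. The signals $\varepsilon u$ and $(br_B)_{B\in\mathcal B}$ form an experiment $\sigma$. By (7) and (8),
$$0\le C(\sigma)-\sum_BC_B(\sigma)=\varepsilon\,d(u).$$

*Step 2: tight experiments.* Consider an experiment $\sigma=(\gamma_yu_y)$ with all $\gamma_y>0$ and all $u_y$ fitting $\mathcal B$. We discard zero signals throughout. Call $\sigma$ *tight for $\mathcal B$* if $C(\sigma)=\sum_{B\in\mathcal B}C_B(\sigma)$. By (8) and Step 1, this holds exactly when $d(u_y)=0$ for every $y$. Call a function *tight* if it is one of the $u_y$ in a tight experiment. Tightness survives two operations.

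*Restriction.* Let $\sigma$ be tight for $\mathcal B$. Let $A$ be the union of a nonempty proper subfamily, and $A'$ the union of the remaining members. By (7),
$$C(\sigma)\ge C_A(\sigma)+C_{A'}(\sigma)\ge\sum_{B\in\mathcal B}C_B(\sigma)=C(\sigma).$$
By Lemma 2(d), the completion of $\sigma$ from $A$ is $(\gamma_yu_y^A)$. Its cost is $C_A(\sigma)=\sum_{B\subseteq A}C_B(\sigma)$. So it is tight for the subfamily.

*Combination.* Let $(\alpha_yu_y)$ and $(\beta_zv_z)$ be tight for systems $\mathcal B$ and $\mathcal B'$ with disjoint unions, where $\mathcal B\cup\mathcal B'$ is also a system. By (7), each experiment is its own completion from the union of its system. Lemma 3 gives a coupling $\gamma$ of $\alpha$ and $\beta$ such that the cost of $(\gamma_{yz}u_yv_z)$ is the sum of the two costs. By (8), this experiment is tight for $\mathcal B\cup\mathcal B'$.

*Step 3: likely signals must be coupled.* Let $A,B$ be disjoint small events, and let $u$ fit $\{A\}$ and $v$ fit $\{B\}$. Suppose that $u\le X$ and $v\le X'$, where $X,X'>1$ and $1/X+1/X'>1$. We claim that
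$$\Psi(uv)=\Psi(u)+\Psi(v).\tag{9}$$
The experiments $(u/X,1-u/X)$ and $(v/X',1-v/X')$ are tight for $\{A\}$ and $\{B\}$. Every coupling of their defaults gives the pair $(u,v)$ a weight of at least $1/X+1/X'-1>0$. So $uv$ is tight, and (9) follows.

*Step 4: adding one cell at a time.* Fix $X>1$ with $x\le X$, and an integer $M>\max\{X,2\}$. Take $k$ so large that any union of $M$ cells of $\mathcal P_k$ is small.

Suppose that $\mathcal B\subset\mathcal P_k$ has union $A$, and that $x^A$ is tight for $\mathcal B$. This is true when $\mathcal B$ consists of one cell, using the experiment $(x^A/X,1-x^A/X)$. We show that $\mathcal B$ can be enlarged as long as more than $M$ cells remain outside it.

Choose $M$ remaining cells $B_1,\dots,B_M$, and put
$$v_j=x^{B_j},\qquad v_j'=\frac{M-v_j}{M-1},\qquad r_j=v_j\prod_{l\ne j}v'_l.$$
Then $\sum_jr_j/M=1$. Every product of distinct $v'_l$ is centered and is bounded by $X'=M/(M-1)$. We have $2/X'>1$ and $1/X+1/X'>1$. Repeated use of (9) therefore gives
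$$\Psi(r_j)=\Psi(v_j)+\sum_{l\ne j}\Psi(v'_l).$$
So the experiment $(r_j/M)_j$ is tight for $\{B_1,\dots,B_M\}$.

Combine it with a tight experiment containing $x^A$. Whatever the coupling, $x^Ar_j$ is tight for some $j$. By restriction, $x^{A\cup B_j}$ is tight for $\mathcal B\cup\{B_j\}$.

The process stops with at most $M$ cells left, and then $\Psi(x^A)=\sum_{B\in\mathcal B}\Psi(x^B)$. The number $M$ does not depend on $k$. By continuity, $\Psi(x^A)\to\Psi(x)$ as $k\to\infty$, and the at most $M$ omitted terms tend to zero. ∎

**Lemma 7.** *Let $A$ be proper and $B=A^c$.*

*(a) If $x$ is centered on both $A$ and $B$, then $\Psi(x)=\Psi(x^A)+\Psi(x^B)$.*

*(b) $A$ is linear, with $w_A=w(\cdot\mid A)$.*

*(c) If $x,x'$ are centered and $\int_Ax\,dw=\int_Ax'\,dw$, then*
$$\Psi(x)+\Psi(x')=\Psi(x1_A+x'1_B)+\Psi(x'1_A+x1_B).$$

*Proof.* (a) Lyapunov's theorem provides partitions as in Lemma 6 that refine $\{A,B\}$. Apply that lemma to $x$, $x^A$ and $x^B$.

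(b) Given $\tau$, let $\alpha_y=\int\tau_y\,dw(\cdot\mid A)$ and $\sigma=\tau1_A+\alpha1_B$. The nonzero signals of $\sigma$ are $\alpha_yx_y$, with $x_y$ centered on $A$ and equal to one on $B$. Take increasingly fine partitions that refine $\{A,B\}$ and on whose cells all the $x_y$ are centered. By (7), (8) and Lemma 6,
$$C_A(\tau)\ge\sum_y\alpha_y\sum_{D\in\mathcal P_k}\Psi(x_y^D)\longrightarrow C(\sigma).$$
So $\sigma$ is the completion of $\tau$.

(c) Split $A$ into $A_1,A_2$ and $B$ into $B_1,B_2$, halving $P$ and the $w$-integrals of both $x-1$ and $x'-1$. For $u,v\in\{x,x'\}$, let $[u_i,v_j]$ be the value of $\Psi$ at the centered function that equals $u$ on $A_i$, $v$ on $B_j$, and one elsewhere.

Apply (a) in two ways to the function that equals $x$ on $A_1\cup B_1$ and $x'$ on $A_2\cup B_2$. This gives
$$[x_1,x_1]+[x'_2,x'_2]=[x_1,x'_2]+[x'_2,x_1].$$
Exchanging $x$ and $x'$ gives
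$$[x'_1,x'_1]+[x_2,x_2]=[x'_1,x_2]+[x_2,x'_1].$$
Add these equations and use (a) to recombine the terms in pairs. ∎

### 4.6 Additivity implies entropy

Fix a partition $S_1,\dots,S_n$ of $\Omega$ with $w_i=w(S_i)\in(0,1/5]$, so that $n\ge5$. For $q$ in the open unit simplex of $\mathbb R^n$, let
$$x_q=\sum_i\frac{q_i}{w_i}1_{S_i},\qquad\theta(q)=\Psi(x_q).$$
The function $\theta$ is strictly convex and vanishes at $q^0=(w_1,\dots,w_n)$.

**Lemma 8.** *There are locally Lipschitz functions $\varphi_i$ on $(0,1)$ such that $\theta(q)=\sum_i\varphi_i(q_i)$.*

*Proof.* See Appendix A.2. ∎

Split the indices into sets $I$ and $J$ with $|J|=2$, so that $|I|\ge3$. Let $A$ and $B$ be the corresponding unions of cells; then $w(A)\ge3/5$. Write $q(I)=\sum_{i\in I}q_i$, and define
$$\theta_I(q)=\Psi\Big(x_q1_A+\frac{q(I)}{w(A)}1_B\Big).$$
Define $\theta_J$ symmetrically, and let $G=\theta-\theta_I-\theta_J$.

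By Lemma 7(a), $G$ vanishes on the slice $L=\{q:q(I)=w(A)\}$. Any finitely supported distribution $\pi$ on the open simplex with mean $q^0$ defines an experiment, with signals $\pi(q)x_q$. By (7) and Lemma 7(b), $\sum_q\pi(q)G(q)\ge0$.

The convex envelope of $G$ therefore equals zero at the interior point $q^0$. So $G$ lies above an affine function that vanishes at $q^0$. This affine function is nonpositive on $L$, and $q^0$ is in the relative interior of $L$, so it vanishes on $L$. Hence, for some $\lambda$,
$$G(q)\ge\lambda\,\big(q(I)-w(A)\big),\qquad\text{with equality on }L.\tag{10}$$

At almost every $q\in L$, each $\varphi_i$ is differentiable at $q_i$. At such a point, multiply the $I$-coordinates by $1+t/w(A)$ and the $J$-coordinates by $1-t/w(B)$. The functions $\theta_I$ and $\theta_J$ are multiplied by these same factors. The first-order condition for (10) at $t=0$ is
$$\frac{\sum_{i\in I}q_i\varphi_i'(q_i)-\theta_I(q)}{w(A)}-\frac{\sum_{j\in J}q_j\varphi_j'(q_j)-\theta_J(q)}{w(B)}=\lambda.$$

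On $L$ we have $\theta_I(q)=\sum_{i\in I}\varphi_i(q_i)+\sum_{j\in J}\varphi_j(w_j)$, and the second fraction depends only on the $J$-coordinates. It follows that
$$\sum_{i\in I}\big(q_i\varphi_i'(q_i)-\varphi_i(q_i)\big)$$
is almost everywhere constant on $\{(q_i)_{i\in I}>0:q(I)=w(A)\}$.

Differentiating in the sense of distributions gives $q_i\varphi_i''(q_i)=q_l\varphi_l''(q_l)$ for $i,l\in I$. Because $|I|\ge3$, the coordinates $q_i$ and $q_l$ vary independently on this set. So both sides equal one constant on $(0,w(A))$. Every pair of indices lies in some admissible $I$. There is thus a single $K$ with $t\varphi_i''(t)=K$ on $(0,3/5)$ for all $i$. Therefore
$$\theta(q)=K\sum_iq_i\log\frac{q_i}{w_i}+\ell(q)\qquad\text{whenever }\max_iq_i<3/5,$$
where $\ell$ is affine and $\ell(q^0)=0$. Strict convexity gives $K>0$.

Consider an experiment whose signals are positive multiples of functions $x_q$ with $\max_iq_i<3/5$. The affine terms sum to zero, so
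$$C(\sigma)=K\int\sum_y\sigma_y\log\frac{\sigma_y}{\int\sigma_y\,dw}\,dw.\tag{11}$$
Refining the partition does not change $K$, since (11) continues to apply to the same informative experiments. Any two partitions have a common refinement, so $K$ is the same for all of them.

Every experiment with strictly positive simple signals has the required form for a fine enough partition. These experiments are dense, and both sides of (11) are continuous. So (11) holds for all experiments. Thus $C=I_\kappa$ with $\kappa=K\,dw/dP$, which is statement 3.

### 4.7 Uniqueness and proof of Corollary 1

By (3), the default from a proper event $A$ under $I_\kappa$ is $E[\kappa\tau_y1_A]/E[\kappa1_A]$. So $C$ determines $\kappa$ up to scale on every proper event, and hence on $\Omega$. The cost of any informative experiment then fixes the scale. This completes the proof of Theorem 1. ∎

If $\kappa$ is constant, (5) depends only on the joint distribution of the acts, so CP holds. Conversely, let $C=I_\kappa$ satisfy CP. Directly from (1),
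$$V(\{s1_A,s/2\})-\frac s2\big(1+P(A)\big)=-\min_{0\le x\le1}\Big\{\frac s2E|x-1_A|+C(x,1-x)\Big\}.$$
As $s\to\infty$, the minimizers converge to $1_A$. So the right side tends to $-C(1_A,1_{A^c})$, which is $-K$ times the binary entropy of $w(A)$.

By CP, this entropy depends only on $P(A)$. When $P(A)$ is small enough, $w(A)<1/2$, so $w(A)$ itself depends only on $P(A)$. Partitioning $\Omega$ into $n$ equally likely events shows that, for large $n$, $P(A)=1/n$ implies $w(A)=1/n$. Hence $w=P$ and $\kappa$ is constant. ∎

## 5 Discussion of Main Theorem

Theorem 1 uses posterior separability, regularity and an atomless state space. None of these can simply be dropped.

Without posterior separability, STP admits other costs. Consider
$$C(\sigma)=\min_{\alpha\in\Delta(Y)}E\Big[\sum_y(\sqrt{\sigma_y}-\sqrt{\alpha_y})^2\Big]=2-2\Big(\sum_y\big(E[\sqrt{\sigma_y}]\big)^2\Big)^{1/2}.$$
This cost is regular. Given $\alpha$, problem (1) can be solved state by state, and its value in a state is unchanged by pooling acts that pay the same there. So the argument of Section 4.2 gives STP. The cost is bounded, so it is not an entropy cost. We do not know whether IIA can be removed from statement 1 while IE is kept.

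Without regularity there are degenerate solutions. An agent who observes a fixed finite partition for free, and can learn nothing else, satisfies IIA, IE and STP. Regularity also excludes costs that make some experiments infinitely expensive, such as those of Pomatto, Strack and Tamuz (2023). Our theorem says nothing about those costs.

Finally, the theorem is false on finite state spaces with at least two states. Start from Shannon's cost with a full-support prior $p_0$. Add to $\psi$ a small, smooth, nonnegative bump. Place its support in the interior of the simplex, away from the finitely many hyperplanes $\{p:p(A)=p_0(A)\}$ with $A$ proper. Strict convexity is preserved. Under Shannon's cost, the menu $F_AG$ has an optimal experiment whose posteriors all lie on the hyperplane for $A$. So the bump changes the value of no such menu, and STP survives. On an atomless space this construction is unavailable, since every posterior agrees with the prior on many events.

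## 6 Uniform Posterior-Separable Costs

A cost is *uniformly* posterior separable if the same $\psi$ serves for different priors. De Oliveira and Mensch (2025, Section 6) obtain this property by assuming that the cost is invariant across priors. For priors that arise from conditioning on events, it can be derived from behavior.

For each non-null $A$, let $\succsim_A$ be the agent's preference over menus after she is told that $A$ has occurred. The family $(\succsim_A)$ is *dynamically consistent* with $\succsim$ if, for all menus $F,G,H$,
$$F\succsim_AG\iff F_AH\succsim G_AH.$$

**Theorem 2.** *Let $\succsim$ have a regular posterior-separable cost $C$. A dynamically consistent family exists if and only if $C$ is an entropy cost $I_\kappa$. In that case each $\succsim_A$ is rationally inattentive, with prior $P(\cdot\mid A)$ and cost*
$$c_A(\pi)=\int\psi\,d\pi-\psi\Big(\frac{1_A}{P(A)}\Big),\qquad\psi(p)=E\Big[\kappa p\log\frac p{E[\kappa p]}\Big].$$
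*Here beliefs are written as densities with respect to $P$, and $\psi$ does not depend on $A$.*

*Proof.* Such a family exists exactly when STP holds, so the first claim follows from Theorem 1. By (5), $\succsim_A$ is then represented by
$$V(F_A0)/P(A)=\max_\alpha E[g_\alpha\mid A].$$
This is (5) for the prior $P(\cdot\mid A)$ and the price $\kappa$. The corresponding cost is
$$E\Big[\kappa\sum_y\sigma_y\log\frac{\sigma_y}{\alpha_y}\,\Big|\,A\Big],\qquad\alpha_y=\frac{E[\kappa\sigma_y1_A]}{E[\kappa1_A]}.$$
The formula for $\psi$ is positively homogeneous, and expanding the logarithm shows that this cost equals $\big(\sum_y\psi(\sigma_y1_A)-\psi(1_A)\big)/P(A)$. This is $c_A$. ∎

## 7 Related Literature and Discussion

Our framework is that of de Oliveira, Denti, Mihm and Ozbek (2017), moved to an atomless state space. The axioms IIA and IE originate in de Oliveira (2014), and the term "ignorance equivalent" is due to Müller-Itten, Armenter and Stangebye (2023). For constant $\kappa$, formulas (5) and (6) are those of Matějka and McKay (2015) and Caplin, Dean and Leahy (2019). Mutual information under a reference prior appears in Gentzkow and Kamenica (2014) and Denti, Marinacci and Rustichini (2022).

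The closest characterizations of entropy are those of de Oliveira (2014) and Caplin, Dean and Leahy (2022). The first adds to IIA and IE a symmetry axiom and a separability axiom for independent decisions. The second uses stochastic choice data across priors, and adds invariance under compression to uniform posterior separability. Denti (2022) characterizes posterior separability with similar data, and Bloedel and Zhong (2025) derive uniformly posterior-separable costs from sequential learning. Theorem 1 uses one preference and one prior, and imposes no symmetry across states. Its conclusion accordingly includes asymmetric costs. It also shows what is given up by other ways of introducing asymmetry, such as the neighborhoods of Hébert and Woodford (2021) or the attributes of Walker-Jones (2023). In our setting, every regular posterior-separable cost other than an entropy cost violates the Sure-Thing Principle.

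Bloedel, Denti and Pomatto (2025) study the information measures of Csiszár (1972), which include the first example of Section 5. They note that this class meets the posterior-separable class only at mutual information. Our defaults play the role of their $f$-means. Their costs are additive across states by definition, whereas we derive additivity from an ordinal axiom. The passage from Lemma 7(c) to Lemma 8 is a variant of the classical derivation of sum forms from branching properties (Ng, 1974; Aczél and Daróczy, 1975).

Finally, Theorem 1 parallels the result of Strzalecki (2011), in which P2 selects the relative entropy penalty among variational preferences over acts. The link between P2 and dynamic consistency used in Section 6 is standard (Ghirardato, 2002). For menus, the principle alone does not produce entropy, as Section 5 shows. Together with posterior separability, it does.

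## A Appendix

### A.1 Proof of Lemma 4

Let $B=A^c$. For $m\ge0$, define
$$\Gamma_A(\tau,m)=\min\Big\{\sum_y\Psi(\tau_y1_A+a_y1_B):a_y\ge0,\ \sum_ya_y=m\Big\}.$$
This function is convex and continuous in $m$, and $\Gamma_A(\tau,1)=C_A(\tau)$. Let $\Lambda_A(\tau)$ be its subdifferential at $m=1$, a nonempty compact interval. Define $\Gamma_B$ and $\Lambda_B$ symmetrically.

Suppose that some $\lambda$ belongs to $\Lambda_A(\tau)$ for every $\tau$. Then $\alpha_y^A(\tau)$ minimizes $\Psi(\tau_y1_A+a1_B)-\lambda a$ over $a\ge0$. This function of $a$ is strictly convex unless $\tau_y=0$ on $A$, and in that case Lemma 2(a) applies. So $\alpha_y^A(\tau)$ depends only on $\tau_y$, and $A$ is linear. Pairwise intersecting compact intervals have a common point. Hence, if $A$ is not linear, two of the intervals $\Lambda_A(\tau)$ are disjoint.

Let $o$ be the experiment with one signal. Let $\tau^\varepsilon=(\varepsilon\tau,1-\varepsilon)$ be the experiment that runs $\tau$ with probability $\varepsilon$, and otherwise sends a constant signal labeled $0$. For $0<\varepsilon<1$,
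$$C_A(\tau^\varepsilon)=\min\big\{\varepsilon\Gamma_A(\tau,m)+(1-\varepsilon)\Gamma_A(o,m_0):\varepsilon m+(1-\varepsilon)m_0=1\big\}.\tag{12}$$
Since $\Gamma_A(o,1)=0$, every $\lambda\in\Lambda_A(o)$ gives
$$C_A(\tau^\varepsilon)\ge\varepsilon\inf_{m\ge0}\big\{\Gamma_A(\tau,m)-\lambda(m-1)\big\}.\tag{13}$$
Call $A$ *neutral* if every $\Lambda_A(\tau)$ meets $\Lambda_A(o)$. In that case (13) gives $C_A(\tau^\varepsilon)\ge\varepsilon C_A(\tau)$.

**Case 1: one of the two events, say $A$, is neutral.** We assume that $A$ is not linear and show that $B$ is.

Choose $\tau^+,\tau^-$ and $\mu$ with $\max\Lambda_A(\tau^+)<\mu<\min\Lambda_A(\tau^-)$. The interval $\Lambda_A(o)$ meets both of these intervals, so it contains $\mu$. By homogeneity, for $m>0$,
$$\Gamma_B(o,m)=m\,\Gamma_A(o,1/m)\ge-\mu(m-1).$$
So $-\mu\in\Lambda_B(o)$.

Fix any experiment $\tau'$, and let $m'$ minimize $\Gamma_B(\tau',m)+\mu(m-1)$ over $m\ge0$. A minimizer exists because this function is at least $\Gamma_B(o,m)+\mu(m-1)$, which is strictly convex with its minimum at one.

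Suppose that $m'\ne1$. If $m'>1$, take $\tau=\tau^+$ and $m$ slightly above one. If $m'<1$, take $\tau=\tau^-$ and $m$ slightly below one. In both cases,
$$\Gamma_A(\tau,m)<C_A(\tau)+\mu(m-1).$$

Let $(a_y)$ and $(b_z)$ attain $\Gamma_A(\tau,m)$ and $\Gamma_B(\tau',m')$. Choose small $\varepsilon,\varepsilon'>0$ with $\varepsilon(m-1)=\varepsilon'(m'-1)$. The signals
$$\varepsilon(\tau_y1_A+a_y1_B),\qquad\varepsilon'(\tau'_z1_B+b_z1_A),$$
together with the constant $1-\varepsilon-\varepsilon'm'=1-\varepsilon m-\varepsilon'$, form an experiment $\sigma$. Merging its signals yields $\tau^\varepsilon$ on $A$, or $(\tau')^{\varepsilon'}$ on $B$. Using neutrality of $A$, and (13) for $B$ with $\lambda=-\mu$, we get
$$\begin{aligned}C(\sigma)&=\varepsilon\Gamma_A(\tau,m)+\varepsilon'\Gamma_B(\tau',m')\\&<\varepsilon C_A(\tau)+\varepsilon'\big[\Gamma_B(\tau',m')+\mu(m'-1)\big]\\&\le C_A(\tau^\varepsilon)+C_B\big((\tau')^{\varepsilon'}\big)\ \le\ C_A(\sigma)+C_B(\sigma).\end{aligned}$$
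This contradicts (7). So $m'=1$, which means that $-\mu\in\Lambda_B(\tau')$. Since $\tau'$ was arbitrary, $B$ is linear.

**Case 2: neither event is neutral.** We show that this is impossible.

Choose $\tau$ with $\Lambda_A(\tau)\cap\Lambda_A(o)=\emptyset$. For $0<\varepsilon<1$, the point $m=m_0=1$ fails the first-order condition in (12). So the default probability $\alpha_0(\varepsilon)=\alpha_0^A(\tau^\varepsilon)$ of signal $0$ differs from $1-\varepsilon$. By Lemma 2(a) and (b), it is continuous in $\varepsilon$, with $\alpha_0(0)=1$.

Therefore, as $\varepsilon$ ranges over small positive values, $\alpha_0>1/2$ and the ratio $c=(1-\varepsilon)/\alpha_0$ takes all values close to one on one side of one. Define $\tau',\varepsilon',\beta_0$ and $c'=(1-\varepsilon')/\beta_0$ in the same way for $B$.

The function $\chi(r)=\Psi(r1_A+1_B)$ is strictly convex, with $\chi(1)=0$. Call $r>0$ *smooth* if $r=1$ or $\chi$ is differentiable at $r$. All but countably many $r$ are smooth. For smooth $r$, put
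$$T(r)=\chi(r)-(r-1)\chi'(r)\quad(r\ne1),\qquad T(1)=0.$$
Strict convexity gives $T(r)<0$ for $r\ne1$. Also $T(r)=o(|r-1|)$ as $r\to1$, because $\chi(r)/(r-1)$ and $\chi'(r)$ have the same one-sided limits.

Suppose that an experiment $\rho$ has a signal $\rho_0$ that is a positive multiple of $r1_A+1_B$. For $t$ near zero, obtain $\rho^t$ by adding $t$ to that signal and dividing all signals by $1+t$. Then
$$(1+t)C(\rho^t)-C(\rho)=\Psi(\rho_0+t)-\Psi(\rho_0).\tag{14}$$
If $r$ is smooth, the right side has derivative $T(r)$ at $t=0$.

Fix small $\varepsilon,\varepsilon'>0$ and define
$$N_A(t)=(1+t)\,C_A\big(\tau^{\varepsilon/(1+t)}\big),\qquad N_B(t)=(1+t)\,C_B\big((\tau')^{\varepsilon'/(1+t)}\big).$$
These functions are convex, being perspectives of convex functions. Let $\nu_A$ and $\nu_B$ be subgradients at zero. We apply (14) to three experiments.

1. Let $\rho$ be the completion of $\tau^\varepsilon$ from $A$. Its signal $0$ has $r=c$. We have $N_A(t)\le(1+t)C(\rho^t)$, with equality at zero. So $\nu_A=T(c)$ if $c$ is smooth.

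2. The completion of $(\tau')^{\varepsilon'}$ from $B$ likewise gives $\nu_B=T(1/c')$ if $1/c'$ is smooth.

3. Let $\rho$ be the joint experiment of Lemma 3 for $\tau^\varepsilon$ and $(\tau')^{\varepsilon'}$. Its signal $(0,0)$ is $\gamma_{00}(c1_A+c'1_B)$, where $\gamma_{00}\ge\alpha_0+\beta_0-1>0$. By Lemma 1, $N_A(t)+N_B(t)\le(1+t)C(\rho^t)$, with equality at zero. So $\nu_A+\nu_B=T(c/c')$ if $c/c'$ is smooth.

Hence, whenever all three arguments are smooth,
$$T(c/c')=T(c)+T(1/c').\tag{15}$$

If $c$ and $c'$ range over the same side of one, choose $c=c'$ with $c$ and $1/c$ smooth. The left side of (15) is then zero and the right side is negative, a contradiction.

If they range over opposite sides, choose $c=1/c'$. Then $T(r^2)=2T(r)$ for all $r$ close to one on one side, provided that $r$ and $r^2$ are smooth. Choose such an $r$ for which all the numbers $r_k=r^{2^{-k}}$, $k\ge0$, are smooth. Then $T(r_k)=2^{-k}T(r)$, while $r_k-1\sim2^{-k}\log r$. Since $T(r)\ne0$, this contradicts $T(r_k)=o(|r_k-1|)$. ∎

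### A.2 Proof of Lemma 8

Let $\partial_{ij}$ denote differentiation in the direction $e_i-e_j$ on the open simplex, in the sense of distributions. Apply Lemma 7(c) with $A=S_i\cup S_j$ to the functions $x_q$ and $x_{q'}$, where $q'=q+s(e_i-e_j)+t(e_k-e_l)$. This gives
$$\partial_{ij}\partial_{kl}\theta=0\qquad\text{for distinct }i,j,k,l.\tag{16}$$

For distinct $i,j,k$, let $D_i=\partial_{ij}\partial_{ik}\theta$. By (16), it does not depend on the choice of $j$ and $k$. Given $l,m\ne i$, choose $j\notin\{i,l,m\}$. Then (16) gives $\partial_{lm}D_i=0$. The level sets of $q_i$ are connected, so $D_i$ is a distribution in $q_i$ alone. Write it as $\varphi_i''(q_i)$.

The difference $\theta-\sum_i\varphi_i(q_i)$ is annihilated by every $\partial_{ij}\partial_{ik}$ with $i,j,k$ distinct. It is therefore also annihilated by
$$\partial_{ij}^2=\partial_{ij}\partial_{ik}+\partial_{ji}\partial_{jk}.$$
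All its second derivatives thus vanish. So it is affine, and can be absorbed into the $\varphi_i$.

Finally, $\theta$ is convex, so $\varphi_i'(q_i)-\varphi_j'(q_j)=\partial_{ij}\theta$ is locally bounded. Integrating against a test function in $q_j$ shows that $\varphi_i'$ is locally bounded. Each $\varphi_i$ is thus a locally Lipschitz function, and the identity $\theta(q)=\sum_i\varphi_i(q_i)$ holds pointwise. ∎
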